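# A reconstruction theorem for noncommutative toric and flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cirio, Landi and Szabo deformed toric varieties, Grassmannians and flag varieties by cocycle twists along a torus action. We determine all equivalences between the resulting categories of quasi-coherent sheaves: each comes from an equivariant isomorphism of the underlying varieties and an equivariant line bundle. As a consequence, the sheaf category of a noncommutative toric variety determines its fan and its deformation parameter. This holds for every fan and every parameter, including roots of unity. We also classify twisted flag varieties and skew projective spaces, and prove that Pic = Out for all quantum affine toric varieties.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic zero, functors and algebra maps are $k$-linear, and modules are right modules.

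Cirio, Landi and Szabo [CLS], extending a construction of Ingalls, attach a noncommutative toric variety $X_\theta[\Sigma]$ to a fan $\Sigma$ and a skew-symmetric matrix $\theta$. Their structure theorem for its sheaf category [CLS, §4.3] identifies the closed subschemes, defined categorically, with ideal sheaves. We show that the category determines the whole pair $(\Sigma,\theta \bmod 2\pi)$, and we describe all its equivalences. We work in a setting that also contains their Grassmannians and flag varieties.

### The setting

A **datum** $(X,G,q)$ consists of a finitely generated abelian group $G$, a nondegenerate alternating bicharacter $q:G\times G\to k^\times$, and a normal variety $X$ with an action of $H=\mathrm{Hom}(G,k^\times)$, such that:

1. $X$ is covered by $H$-stable affine open sets.
2. $X$ contains an $H$-stable open torus $T=\operatorname{Spec}k[M]$ whose monomials $x^m$ are $H$-eigenfunctions, and the weight map $\deg:M\to G$ is onto.

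Choose a bicharacter $c$ with $c(g,h)/c(h,g)=q(g,h)$. For example, write $G=\bigoplus\langle g_i\rangle$ and put $c(g_i,g_j)=q(g_i,g_j)$ for $i<j$, and $1$ otherwise. For a $G$-graded algebra $R$, let $R^c$ be $R$ with the product
$$a*b=c(\deg a,\deg b)\,ab .$$
Two choices of $c$ differ by a coboundary, because $k^\times$ is divisible. The two twists are therefore identified by rescaling homogeneous components.

The rule $U\mapsto\mathcal O(U)^c$ is a sheaf of rings $\mathcal O^c$ on the $H$-stable open sets of $X$. We write $\mathrm{Qcoh}(X_q)$ for its category of quasi-coherent modules (see §2). The same formula twists an $H$-equivariant line bundle $L$ into an invertible $\mathcal O^c$-bimodule $L^c$.

Nondegeneracy is only a normalization. Suppose a torus acts faithfully on $X$ and $q$ is *any* alternating bicharacter on its character lattice. We then take $G$ to be that lattice modulo the radical of $q$. Condition 1 holds by Sumihiro's theorem. Condition 2 holds for toric varieties. It also holds for flag varieties and for $\mathrm{GL}_n$ with its two-sided torus action: delete the coordinate hyperplanes from the big cell.

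For the toric variety $X_\Sigma$ and $q(m,n)=\exp(i\theta(m,n))$, the category $\mathrm{Qcoh}((X_\Sigma)_q)$ is glued from modules over the algebras $\mathbb C_\theta[\sigma]$, $\sigma\in\Sigma$. It is thus the category of quasi-coherent sheaves on $X_\theta[\Sigma]$.

### Results

An **isomorphism of data** is an isomorphism $\alpha:G'\to G$ carrying $q'$ to $q$, together with an isomorphism $\psi:X\to X'$ that is equivariant for the induced identification $H\cong H'$. After matching the cocycles, it gives an equivalence $\psi^*$.

**Theorem A.** *Let $(X,G,q)$ and $(X',G',q')$ be data. Every equivalence $F:\mathrm{Qcoh}(X'_{q'})\to\mathrm{Qcoh}(X_q)$ has the form*
$$F\cong\psi^*(-)\otimes_{\mathcal O^c}L^c$$
*for an isomorphism of data $(\psi,\alpha)$ and an $H$-equivariant line bundle $L$ on $X$.*

We do not assume that $F$ preserves the structure sheaf or respects any group action.

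**Theorem B.** *Let $\Sigma,\Sigma'$ be arbitrary fans with character lattices $M,M'$, and let $q,q'$ be arbitrary alternating bicharacters on these lattices. Then*
$$\mathrm{Qcoh}((X_\Sigma)_q)\simeq\mathrm{Qcoh}((X_{\Sigma'})_{q'})$$
*if and only if some lattice isomorphism $M'\to M$ carries $q'$ to $q$ and its dual carries $\Sigma$ to $\Sigma'$.*

Thus the deformations $X_\theta[\Sigma]$ are classified by $\mathrm{Hom}(\bigwedge^2M,\mathbb C^\times)/\mathrm{Aut}(\Sigma)$, and non-isomorphic fans never give equivalent categories.

**Corollary C.** *The twisted monoid algebras $k_q[\sigma^\vee\cap M]$ are Morita equivalent if and only if the triples $(M,\sigma,q)$ are isomorphic. Every Morita equivalence between them is induced by an algebra isomorphism. In particular $\mathrm{Pic}=\mathrm{Out}$ for all of them, including all quantum tori and all quantum affine spaces.*

A multiplicatively antisymmetric $n\times n$ matrix $(q_{ij})$ with $q_{ii}=1$ twists each variety of partial flags in $k^n$ through the diagonal torus.

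**Theorem D.** *Let $X,X'$ be positive-dimensional varieties of partial flags in $k^n,k^{n'}$. Then $\mathrm{Qcoh}(X_q)\simeq\mathrm{Qcoh}(X'_{q'})$ if and only if $X\cong X'$ (so $n=n'$) and there is a permutation $w$ with*
$$q'_{ij}\,q'_{jl}\,q'_{li}=q_{w(i)w(j)}\,q_{w(j)w(l)}\,q_{w(l)w(i)}\quad\text{for all }i,j,l.\tag{1}$$
*For the skew polynomial rings $S_q=k\langle x_1,\dots,x_n\rangle/(x_ix_j-q_{ij}x_jx_i)$, condition (1) is equivalent to each of*
$$\mathrm{GrMod}\,S_q\simeq\mathrm{GrMod}\,S_{q'},\qquad \mathrm{qgr}\,S_q\simeq\mathrm{qgr}\,S_{q'},\qquad D^b(\mathrm{qgr}\,S_q)\simeq D^b(\mathrm{qgr}\,S_{q'}).$$

Section 8 adds the birational classification.

### Previously known results

- For $q=q'=1$, reconstruction goes back to Gabriel [Gab]. Theorem B then follows from Berchtold's theorem [Be] that abstractly isomorphic toric varieties are torically isomorphic; the affine case is due to Demushkin. Perego and Antieau [An] extended Gabriel's theorem to sheaves twisted by a Brauer class. Our algebras are in general neither Azumaya nor finite over their centres.
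- *Simple* quantum tori were classified up to birational and Morita equivalence by Richard [Ri]; see [RS, §4]. At roots of unity, birational classification results are due to Lorenz and to Reichstein–Youssin [RY].
- Berest–Ramadoss–Tang [BRT] proved Pic = Out for rank two quantum tori. Tikaradze [Ti, §6] extended this to a one-parameter family in higher rank. In both cases the parameter is not a root of unity.
- Gaddis [Gad] classified quantum affine spaces up to isomorphism.
- Vitória [Vi] classified the categories $\mathrm{GrMod}\,S_q$. The associated projective spaces were classified for $n=3$ by Mori [Mo], and for $q_{ij}=\pm1$ by Higashitani–Ueyama [HU].
- Mizuno [Mi] proved that, for noetherian Artin–Schelter regular algebras, an equivalence of the categories $D^b(\mathrm{qgr})$ implies an equivalence of the categories $\mathrm{qgr}$. We use this for the last condition in Theorem D.

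To my knowledge, Theorems A, B and D and Corollary C are new outside such special cases.

The proof has two main steps. We first recognize the $H$-stable divisors inside the category (§3). We then use Newton polytopes to show that an equivalence, after one conjugation, respects the $G$-gradings (§§4–5).

## 2. Preliminaries

Fix a datum. From now on, open sets are $H$-stable, and a **chart** is a nonempty affine open set. For a chart $U$ we write $R=\mathcal O(U)$ and $j:U\to X$. The principal open sets $U_f$ with $f$ homogeneous form a basis of the topology.

### Rings

Let $K=\bigoplus_g K_g\subset k(X)$ be the span of the rational $H$-eigenfunctions. For any chart, $K$ is the localization of $R$ at its nonzero homogeneous elements. Put
$$M_0=\ker(\deg),\qquad Z=K_0=\operatorname{Frac}k[M_0],\qquad A=k[M]^c,\qquad B=K^c .$$
Then $K_{\deg m}=Zx^m$. The ring $A$ is a quantum torus, hence a domain, and $B$ is a central localization of $A$.

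Homogeneous elements of $B$ satisfy $ab=q(\deg a,\deg b)\,ba$. Hence they are normal in every graded subalgebra containing them. Each $R^c\subset B$ is generated by finitely many skew-commuting elements, so it is a noetherian domain. All these rings have the same division ring of fractions $D$.

A **divisor** will mean an $H$-stable closed subset of pure codimension one whose components are permuted transitively by $H$. Let $\mathcal P$ be the set of divisors. The complement of a chart has pure codimension one, so it is a finite union of divisors.

For $p\in\mathcal P$ and nonzero homogeneous $a\in K$, let $v_p(a)$ be the order of $a$ along any component of $p$. The ideal of $p$ in a chart is graded and radical, so some homogeneous $\pi=\pi_p$ has $v_p(\pi)=1$.

Let $\Lambda_p\subset B$ be spanned by the homogeneous elements with $v_p\ge0$. It is an Ore localization of $R^c$ for each chart meeting $p$. Every nonzero homogeneous element of $\Lambda_p$ is a unit times a power of $\pi$, and $B=\Lambda_p[\pi^{-1}]$. Since $X$ is normal, every nonempty open set $U$ satisfies
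$$\mathcal O(U)^c=B\cap\bigcap_{p\cap U\ne\emptyset}\Lambda_p.\tag{2}$$

**Lemma 2.1.**

(a) *A subspace of $B$ is graded if it is stable under conjugation by a set of homogeneous elements whose degrees generate $G$.*

(b) *Every nonzero ideal of $R^c$, $\Lambda_p$ or $B$ contains a nonzero homogeneous element. Hence $B$ is simple. The centre of both $B$ and $D$ is $Z$.*

(c) *Let $\tau(a)=\pi a\pi^{-1}$, and let $\mathfrak n$ be a prime of $\Lambda_p$ minimal over $\pi\Lambda_p$. Then $\mathfrak n$ has a finite $\tau$-orbit and $\pi\Lambda_p=\bigcap_i\tau^i(\mathfrak n)$. Moreover, $\pi\Lambda_p$ is the intersection of all nonzero primes of $\Lambda_p$.*

*Proof.* (a) Conjugation by an element of degree $g$ acts on $B_h$ by $q(g,h)$, and the characters $q(\cdot,h)$ are distinct.

(b) Take $b\neq0$ in the ideal with the fewest homogeneous components. Suppose degrees $g\ne h$ both occur. The degrees occurring in the ring generate $G$, so the ring has a homogeneous $a\neq 0$ with $q(\deg a,g)\ne q(\deg a,h)$. Then $ab-q(\deg a,g)ba$ is nonzero and has fewer components, a contradiction.

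The centre of $B$ is graded by (a), so it equals $Z$ by nondegeneracy. If $z$ is central in $D$, then $\{b\in B:zb\in B\}$ is a nonzero ideal, so $z\in B$.

(c) The automorphism $\tau$ permutes the finitely many primes minimal over $\pi\Lambda_p$. The ideal $\bigcap_i\tau^i(\mathfrak n)$ is stable under conjugation by $\pi$ and by units, so it is graded. It is proper and contains $\pi$, so it equals $\pi\Lambda_p$. By (b), every nonzero prime contains a power of the normal element $\pi$, and hence contains $\pi$. ∎

### Sheaves

An $\mathcal O^c$-module $E$ is **quasi-coherent** if $E(U)[f^{-1}]=E(U_f)$ for all charts $U$ and homogeneous $f\in\mathcal O(U)$. Put $\mathcal C=\mathrm{Qcoh}(X_q)$. The following standard facts hold.

- Quasi-coherence is local, and $\mathrm{Qcoh}(U_q)\simeq\mathrm{Mod}\,R^c$ for a chart $U$.
- For any open inclusion $j$, the exact functor $j^*$ has a fully faithful right adjoint $j_*$. For a chart, $j_*$ is exact and preserves direct sums.
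- For a finite cover by charts, every $E$ has an embedding
$$E\hookrightarrow\bigoplus_i j_{i*}j_i^*E.\tag{3}$$

The usual proofs apply. Indeed, if homogeneous elements $f_i$ generate the unit ideal of $R$, their augmented Čech complex twists to a bounded exact complex of flat left $R^c$-modules. It stays exact after tensoring with any module, which gives the sheaf axiom. Locality and quasi-coherence of $j_*E$ follow by localizing the sheaf sequence of a finite cover. Finally, intersections of charts are charts, which gives the properties of $j_*$.

A **localizing** subcategory is a full subcategory closed under subobjects, quotients, extensions and direct sums. An exact functor with a fully faithful right adjoint identifies its target with the quotient by its kernel [Gab, III.2]. This applies to restriction to an open set. It also applies to the stalk functors
$$E\mapsto E_p=E(U)\otimes_{R^c}\Lambda_p,\qquad E\mapsto E_\eta=E(U)\otimes_{R^c}B,$$
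where in the first formula the chart $U$ meets $p$.

Let $\mathcal T_p$ consist of the sheaves vanishing outside $p$. For $\Delta\subset\mathcal P$, let $\mathcal T_\Delta$ be the localizing subcategory generated by the $\mathcal T_p$ with $p\in\Delta$. For finite $\Delta$, put $X_\Delta=X\setminus\bigcup_{p\in\Delta}p$.

**Lemma 2.2.**

(a) *The kernels of $E\mapsto E|_{X_\Delta}$, $E\mapsto E_p$ and $E\mapsto E_\eta$ are $\mathcal T_\Delta$, $\mathcal T_{\mathcal P\setminus\{p\}}$ and $\mathcal T_{\mathcal P}$ respectively.*

(b) *The $\mathcal T_p$ are pairwise incomparable. Open sets $X_{\Delta_i}$ cover $X$ if and only if $\bigcap_i\mathcal T_{\Delta_i}=0$.*

*Proof.* (a) Each kernel clearly contains the stated subcategory.

Suppose $E|_{X_\Delta}=0$. Take $p\in\Delta$ and let $j:X\setminus p\to X$. The map $E\to j_*j^*E$ has kernel in $\mathcal T_p$, and its target vanishes on $X_{\Delta\setminus\{p\}}$. Induction gives $E\in\mathcal T_\Delta$.

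Suppose $E_p=0$, so that also $E_\eta=0$. On any chart $U$, each cyclic submodule $N\subset E(U)$ is killed by a homogeneous $a\ne0$ such that the closure of the zero set of $a$ does not contain $p$. The first case gives $j_*N\in\mathcal T_{\mathcal P\setminus\{p\}}$. Sum over $N$ and use (3). The argument for $\eta$ is the same.

(b) For each nonempty stable closed set $W$, the sheaf $\mathcal O_W^c$ has support exactly $W$. Both claims follow, using (a). ∎

## 3. Recognizing divisors in the category

A nonzero object is **uniform** if any two nonzero subobjects have nonzero intersection.

The uniform injectives of $\mathcal C$ are exactly the sheaves $j_*J$, where $U$ is a chart and $J$ is a uniform injective $R^c$-module. Such a sheaf is injective by adjunction, and it is uniform because its nonzero subsheaves are nonzero on $U$. Conversely, a uniform injective embeds in one summand of (3), hence in $j_*J_1$ for some injective module $J_1$. It is a direct summand of $j_*J_1$, and $j_*$ is fully faithful.

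Let $\mathcal D$ be the constant sheaf with value $D$. It equals $j_*D$ for every chart, and $\mathrm{End}\,\mathcal D=D$, acting by left multiplication. Call $E$ **torsion** if $\mathrm{Hom}(E,\mathcal D)=0$. Equivalently, $E(U)$ is a torsion $R^c$-module for one, and hence every, chart.

**Lemma 3.1.** *Up to isomorphism, $\mathcal D$ is the only uniform injective that generates $\mathcal C$ as a localizing subcategory.*

*Proof.* The sheaf $\mathcal D$ contains $j_*R^c$ for each chart, so it generates $\mathcal C$ by (3). A uniform injective $R^c$-module that is not torsion contains a copy of $R^c$, and so is isomorphic to $D$. Thus every other uniform injective lies in the proper localizing subcategory of torsion sheaves. ∎

Following Lesieur and Croisot, define the **heart** $h(I)$ of a uniform injective $I$ to be the intersection of the kernels of its non-injective endomorphisms. Call $I$ **bounded** if every product of copies of $h(I)$ is torsion. By Lemma 3.1, equivalences preserve boundedness.

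Since $j_*$ is fully faithful and preserves limits, $h(j_*J)^S=j_*(h(J)^S)$ for every set $S$. All powers of a module $N$ are torsion exactly when $N$ has nonzero annihilator: consider the element $(n)_{n\in N}\in N^N$. Therefore
$$j_*J\text{ is bounded}\iff \operatorname{ann}h(J)\ne0.\tag{4}$$

Also $h(J)\ne0$. Choose $0\ne e\in J$ with maximal annihilator. A non-injective endomorphism $\phi$ has kernel meeting $eR^c$ nontrivially. So $\phi(e)$ has strictly larger annihilator than $e$, and hence $\phi(e)=0$.

We use the following form of Fitting's lemma.

**(F)** *Let $J$ be a uniform module over a noetherian ring, and let $b$ be a normal element that kills a nonzero submodule $J_0$. Then $b$ acts locally nilpotently on $J$.*

Indeed, on a finitely generated submodule $N$, the kernels of the powers $b^t$ are submodules and so stabilize. For large $t$ the submodule $Nb^t$ meets $J_0$ trivially, so it is zero.

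**Proposition 3.2.** *Among the localizing subcategories generated by a single bounded uniform injective, the maximal ones are exactly the $\mathcal T_p$.*

*Proof.* By Lemma 2.2(b), it suffices to prove the following two statements.

*Every bounded $j_*J$ lies in some $\mathcal T_p$.* By (4) and Lemma 2.1(b), a nonzero homogeneous $a$ kills $h(J)\neq0$. Let $\mathfrak p_1,\dots,\mathfrak p_s$ be the graded ideals of the divisors that make up the zero set of $a$ in $U$. Some product of these ideals lies in $aR^c$. Hence one of them, the ideal of a divisor $p$, kills a nonzero submodule of $J$. Applying (F) to its homogeneous generators shows that $J$ vanishes on $U\setminus p$. So $j_*J\in\mathcal T_p$.

*Every $\mathcal T_p$ is generated by a bounded uniform injective.* Take $\tau$ and $\mathfrak n$ as in Lemma 2.1(c), with $\tau^s(\mathfrak n)=\mathfrak n$ and $s\ge1$. The injective hull of $\Lambda_p/\mathfrak n$ over $\Lambda_p$ is a finite direct sum of copies of one uniform injective $J$, as holds for any prime of a noetherian ring [GW, Chs. 5 and 7].

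Let $J_i$ be $J$ with the action $e\circ a=e\,\tau^i(a)$. This is the uniform injective attached to $\tau^{-i}(\mathfrak n)$, so $J_s\cong J$. The map $e\mapsto e\pi$ is a homomorphism $J_{i+1}\to J_i$. It is onto, because injective modules over a domain are divisible. This has two consequences:

- Each of $J_0,\dots,J_{s-1}$ is a quotient of $J$.
- The composite $J\cong J_s\to J_0=J$ has the nonzero kernel $\{e:e\pi^s=0\}$.

Let $U$ be any chart meeting $p$. Since $\Lambda_p$ is an Ore localization of $R^c$, the module $J$ is uniform and injective over $R^c$. Its heart is killed by the nonzero ideal $R^c\cap\pi^s\Lambda_p$, so $I=j_*J$ is bounded. By (F), $\pi$ acts locally nilpotently on $J$. Hence $I$ has value $J$ on the open sets meeting $p$ and value $0$ on the others. In particular $I\in\mathcal T_p$, and $I$ does not depend on $U$.

Let $\mathfrak p\subset R^c$ be the ideal of $p$. The module $R^c/\mathfrak p$ embeds in $\Lambda_p/\pi\Lambda_p$. By Lemma 2.1(c), the latter embeds in a finite sum of copies of $J_0,\dots,J_{s-1}$. So $R^c/\mathfrak p$ lies in the localizing subcategory generated by $J$. The same then holds for every module supported on $p$, since each of its elements is killed by a power of $\mathfrak p$. Applying $j_*$ and (3), we conclude that $I$ generates $\mathcal T_p$. ∎

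## 4. An eigenvector lemma

The next lemma uses the additivity of Newton polytopes on an Ore division ring, a device familiar from the theory of group rings; see for example [FT].

**Lemma 4.1.** *Let $N$ be a nonzero right ideal of the quantum torus $A$. Let $\mathcal U\subset D^\times$ be a set of elements that commute with each other up to scalars in $k^\times$ and satisfy $uN=N$. Then there is $0\ne\xi\in N$ such that $\xi^{-1}u\xi$ is a scalar multiple of a monomial for every $u\in\mathcal U$.*

*Proof.* For $\chi\in\mathrm{Hom}(M,\mathbb R)$ and $0\ne a\in A$, let $\nu_\chi(a)$ be the minimum of $\chi$ on the support of $a$. Since $A$ is a domain, $\nu_\chi(ab)=\nu_\chi(a)+\nu_\chi(b)$. So $\nu_\chi$ extends to a homomorphism $D^\times\to\mathbb R$. For $0\neq a\in A$, the function $\chi\mapsto\nu_\chi(a)$ is concave.

Fix $0\ne\xi_0\in N$ and $u\in\mathcal U$. For every $t\in\mathbb Z$ we have $u^t\xi_0\in A$, so
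$$\chi\longmapsto t\,\nu_\chi(u)+\nu_\chi(\xi_0)$$
is concave. Divide by $|t|$ and let $t\to\pm\infty$. This shows that $\chi\mapsto\nu_\chi(u)$ is both concave and convex. It vanishes at $0$ and is integral on $\mathrm{Hom}(M,\mathbb Z)$. Hence there is $f(u)\in M$ with
$$\nu_\chi(u)=\chi(f(u))\quad\text{for all }\chi.$$

Choose one $\chi$ that is injective on $M$. Taking the $\chi$-lowest term is multiplicative on $A\setminus\{0\}$, so it extends to a homomorphism
$$\ell:D^\times\to\{\lambda x^m:\lambda\in k^\times,\ m\in M\}.$$
It fixes scalars, and $\ell(u)\in k^\times x^{f(u)}$. Thus $uu'=\lambda u'u$ implies $x^{f(u)}x^{f(u')}=\lambda x^{f(u')}x^{f(u)}$. It follows that the invertible linear operators
$$\Phi_u:N\to N,\qquad \Phi_u(\xi)=u\,\xi\,(x^{f(u)})^{-1},$$
commute with each other.

Each $\Phi_u$ preserves every $\nu_\chi$, so it preserves Newton polytopes. The elements of $N$ supported in the Newton polytope of $\xi_0$ therefore form a nonzero, finite-dimensional subspace stable under all $\Phi_u$. A common eigenvector $\xi$ in this subspace satisfies $u\xi\in k^\times\xi x^{f(u)}$ for all $u$. ∎

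## 5. Proof of Theorem A

Objects attached to $X'$ carry primes. We write $y^m$, $m\in M'$, for the monomials of $A'$.

We use the following part of Morita theory [Lam, §18]. If $Q$ is an invertible $\Lambda'$–$\Lambda$-bimodule, the relation $\mathfrak a'Q=Q\mathfrak a$ gives bijections between the ideals of $\Lambda'$, the sub-bimodules of $Q$, and the ideals of $\Lambda$. The bijection of ideals preserves inclusions and products.

### Step 1. Localizing the equivalence

By Proposition 3.2, $F$ induces a bijection of divisors. We use it to identify $\mathcal P'$ with $\mathcal P$, and we call $X_\Delta$ and $X'_\Delta$ **partners**. By Lemma 2.2, $F$ induces equivalences between the sheaf categories of partners. It also induces equivalences $\mathrm{Mod}\,\Lambda'_p\simeq\mathrm{Mod}\,\Lambda_p$ and $\mathrm{Mod}\,B'\simeq\mathrm{Mod}\,B$. All of them are compatible with restriction, by the universal property of quotient categories.

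By Lemma 3.1 we can choose an isomorphism $F(\mathcal D')\cong\mathcal D$. It identifies the endomorphism rings $D'$ and $D$. It also identifies $P=F(\mathcal O_{X'}^{c'})$ with a subsheaf of $\mathcal D$. Then $P_p\subset D$ is an invertible $\Lambda_p'$–$\Lambda_p$-bimodule, and $P_\eta\subset D$ is an invertible $B'$–$B$-bimodule. All actions are by multiplication in $D$. In particular,
$$\Lambda'_p=\{d\in D:dP_p\subset P_p\},\qquad B'=\{d\in D:dP_\eta\subset P_\eta\}.\tag{5}$$
By Lemma 2.1(b), $Z'=Z$.

We may change the chosen isomorphism by any $\xi\in D^\times$. This replaces $P$ by $\xi^{-1}P$ and conjugates the identification $D'=D$ by $d\mapsto\xi^{-1}d\xi$.

The structure sheaf of $X'$ is a noetherian object, hence so is $P$. Thus $P(T)$ is a finitely generated $A$-submodule of $D$. After clearing a left denominator, we may assume that $P(T)$ is a nonzero right ideal of $A$.

### Step 2. Correcting the monomials by central elements

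Let $p$ meet $T$. The quotient map $T\to T/H=\operatorname{Spec}k[M_0]$ is smooth, and $p\cap T$ is the preimage of a prime divisor. Let $g_p\in k[M_0]\subset Z$ be an equation of that prime divisor. Then $v_r(g_p)=\delta_{rp}$ for all divisors $r$ meeting $T$.

We claim that also $v'_r(g_p)=\delta_{rp}$ for these $r$. If $r\ne p$, the central element $g_p$ is a unit of $\Lambda_r$, and hence of $\Lambda'_r$ by (5).

For $r=p$, note that $\Lambda_p$ contains units $x^m$ of every degree. By Lemma 2.1(a) all its ideals are graded, so its nonzero ideals are the $g_p^t\Lambda_p$ with $t\ge0$. By Morita theory, the nonzero ideals of $\Lambda'_p$ are the $g_p^t\Lambda'_p$. One of them is $\pi'_p\Lambda'_p$, which forces $v'_p(g_p)=1$. This proves the claim.

For $m\in M'$ put
$$u_m=y^m\prod_{p\cap T\ne\emptyset}g_p^{-v'_p(y^m)}.$$
The product is finite. The element $u_m$ is homogeneous in $B'$, and $v'_p(u_m)=0$ for every $p$ meeting $T$. These are exactly the divisors meeting the partner of $T$. By (2), left multiplication by $u_m$ is an automorphism of the structure sheaf of that partner. Applying $F$ gives
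$$u_mP(T)=P(T).$$

### Step 3. Recovering the grading

The $u_m$ commute up to scalars. Apply Lemma 4.1 to $N=P(T)$, and change our identification by the resulting $\xi$. We then have $1\in P(T)$ and
$$y^m\in Z^\times x^{f(m)}\qquad(m\in M')$$
for some function $f:M'\to M$.

It follows that $B'=\sum_m Zy^m\subset B\subset P_\eta$. So $B$ is a nonzero sub-bimodule of $P_\eta$. Since the ring $B$ is simple, Morita theory gives $P_\eta=B$. Now (5) gives $B'=B$.

Each homogeneous component $Zy^m$ of $B'$ is a homogeneous component $Zx^{f(m)}$ of $B$. The two gradings therefore agree through a group isomorphism $\alpha:G'\to G$. Comparing commutators of homogeneous elements shows that $\alpha$ carries $q'$ to $q$.

Identify $G'$ with $G$. After rescaling homogeneous components, we may take $c'=c$. Undoing the twist then gives $K'=K$ as commutative graded algebras. In particular $k(X')=k(X)$, equivariantly for $H$.

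### Step 4. Recovering the variety

Fix $p\in\mathcal P$ and write $\pi=\pi_p$. The $\Lambda_p$-module $P_p$ is finitely generated, and $P_p[\pi^{-1}]=P_\eta=B$. So for some $t\ge0$,
$$\pi^t\Lambda_p\subset P_p\subset\pi^{-t}\Lambda_p.$$
Let $a\neq0$ be homogeneous with $v'_p(a)\ge0$. By (5), $a^n\pi^t\in\pi^{-t}\Lambda_p$ for all $n\ge0$, and hence $v_p(a)\ge0$. Both $v_p$ and $v'_p$ are surjective homomorphisms from the group of nonzero homogeneous elements to $\mathbb Z$. The implication just proved therefore forces $v_p=v'_p$.

By (2), partners now have the same ring of regular functions inside $K$.

Take a finite cover of $X'$ by charts $U'_i$. By Lemma 2.2(b), their partners $U_i$ cover $X$. The equalities $\mathcal O(U_i)=\mathcal O(U'_i)$ define equivariant morphisms $U_i\to U'_i$. They all induce the same map on function fields, so they glue to a morphism $\psi:X\to X'$. Starting from a cover of $X$ by charts gives its inverse. Thus $(\psi,\alpha)$ is an isomorphism of data, and we identify $X'$ with $X$.

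### Step 5. Recovering the functor

Now $P_p\subset B$ is an invertible $\Lambda_p$–$\Lambda_p$-bimodule. The associated bijection of ideals permutes the nonzero primes, so it fixes their intersection. By Lemma 2.1(c), this says that $\pi P_p=P_p\pi$. The bimodule $P_p$ is also stable under conjugation by units of $\Lambda_p$. Hence it is graded, by Lemma 2.1(a).

For a chart $U$, the functor $F$ induces an autoequivalence $F_U$ of $\mathrm{Mod}\,R^c$. So $P(U)$ is a direct summand of a free module of finite rank, and (2) gives
$$P(U)=P_\eta\cap\bigcap_{p\cap U\ne\emptyset}P_p.$$
Thus $P(U)$ is graded. Being projective, it is a graded direct summand of a graded free module. Undoing the twist gives a nonzero finitely generated graded projective $R$-submodule $L(U)\subset K$, necessarily of rank one. These submodules form an equivariant line bundle $L$, and $P=L^c$ as bimodules.

Finally, regard $e\in E(U)$ as a map $R^c\to E(U)$. The Eilenberg–Watts isomorphisms
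$$E(U)\otimes_{R^c}P(U)\longrightarrow F(E)(U),\qquad e\otimes s\longmapsto F_U(e)(s),$$
are natural in $E$ and commute with restriction. They glue to an isomorphism $-\otimes L^c\cong F$. ∎

**Remark.** Condition 2 in the definition of a datum cannot be dropped. Let $X$ be an elliptic curve, let $H=X[n]$ act by translation, and let $q$ be nondegenerate. Then $\mathcal O^c$ is an Azumaya algebra on $X/H$, and it is split by Tsen's theorem. So $\mathrm{Qcoh}(X_q)\simeq\mathrm{Qcoh}(X/H)$, and the category does not determine $G$.

## 6. Toric varieties

We need an equivariant version of Berchtold's theorem. Lifting to Cox's quotient presentation follows [Be]. Passing from a linear isomorphism to a permutation is a familiar step; compare [Gad].

**Proposition 6.1.** *Let $X,X'$ be toric varieties, and let $H$ act on them through surjections $M\to G$ and $M'\to G$. If there is an $H$-equivariant isomorphism $\psi:X\to X'$, then there is a toric isomorphism whose lattice map $M'\to M$ commutes with the maps to $G$.*

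*Proof.* First suppose that the invertible functions on $X$, and hence on $X'$, are constant. By [Co],
$$X=(k^r\setminus Y)/\!/\Gamma,\qquad \Gamma=\ker\big((k^\times)^r\to T\big),$$
where $r$ is the number of rays and $Y$ is a union of coordinate subspaces. Up to isomorphism, this presentation depends only on the abstract variety, since $k^r\setminus Y$ is the relative spectrum of the Cox sheaf and $k^r$ is the spectrum of the Cox ring [ADHL, §§1.4, 1.6, 2.1]. So $\psi$ lifts to an isomorphism of varieties $\hat\psi:k^r\to k^r$ with $\hat\psi(Y)=Y'$.

Let $\hat H,\hat H'\subset(k^\times)^r$ be the preimages of $H$. Take $h\in\hat H$ and $h'\in\hat H'$ over the same element of $H$. Then $h'^{-1}\hat\psi h\hat\psi^{-1}$ covers the identity of $X'$.

Let $V\subset k^r$ be the set where at most one coordinate vanishes. It is a $\Gamma'$-torsor over the union of the orbits of codimension at most one in $X'$. On $V$, our automorphism is therefore given by a morphism $V\to\Gamma'$. This morphism is constant, because $V$ has only constant units. Hence conjugation by $\hat\psi$ is an isomorphism $\beta:\hat H\to\hat H'$ over $H$. In particular $\beta(\Gamma)=\Gamma'$.

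Let $\lambda$ be the differential of $\hat\psi$ at $0$. The chain rule gives $\lambda h=\beta(h)\lambda$ for $h\in\hat H$. Also, $\hat\psi$ maps each irreducible component $Y_a$ of $Y$ onto a component $Y'_a$ of $Y'$. These are linear subspaces, so $\lambda(Y_a)=Y'_a$.

Since $\det\lambda\ne0$, there is a permutation $w$ with $\lambda_{w(i),i}\ne0$ for all $i$. Let $\dot w$ be the linear map $e_i\mapsto e_{w(i)}$. It has two properties:

- Comparing the $(w(i),i)$ entries in $\lambda h=\beta(h)\lambda$ gives $h_i=\beta(h)_{w(i)}$. So $\dot wh=\beta(h)\dot w$.
- If $e_i\in Y_a$, then $\lambda e_i$ lies in the coordinate subspace $Y'_a$, so $e_{w(i)}\in Y'_a$. Comparing dimensions gives $\dot w(Y_a)=Y'_a$.

Thus $\dot w$ descends to a toric isomorphism $X\to X'$ that restricts to the identity on $H$.

In general, let $M^0=\mathcal O(X)^\times/k^\times$, a direct summand of $M$. The map $\psi^*$ induces a degree-preserving isomorphism $M'^0\to M^0$. So $\psi$ takes fibres of $X\to\operatorname{Spec}k[M^0]$ to fibres of the corresponding map for $X'$. These fibres are torus translates of the toric varieties with the same fans and with character lattices $M/M^0$ and $M'/M'^0$.

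Apply the first case to these fibres and the group $G/\deg M^0$. We obtain an isomorphism $M'/M'^0\to M/M^0$ that is compatible with the fans and with degrees modulo $\deg M^0$. Choose a basis of a complement of $M'^0$ in $M'$, and lift its image to $M$. Correct each lift by an element of $M^0$ so that the degrees agree in $G$. Together with $M'^0\to M^0$, this defines the required isomorphism. ∎

**Proof of Theorem B.** The "if" direction is clear. Conversely, Theorem A identifies $M/\operatorname{rad}q$ with $M'/\operatorname{rad}q'$, preserving the bicharacters, and gives an equivariant isomorphism $X_\Sigma\cong X_{\Sigma'}$. Proposition 6.1 gives an isomorphism of fans over this identification. It carries $q'$ to $q$, because both are pulled back from the common quotient. ∎

**Proof of Corollary C.** The first assertion is the affine case of Theorem B.

For the second, the bundle $L\subset K$ of Step 5 is $\mathcal O(E)$ for an $H$-invariant Cartier divisor $E$. Multiplying $L$ by powers of the functions $g_p$ of Step 2, we may assume that $E$ is supported outside $T$. A $T$-invariant Cartier divisor on an affine toric variety is the divisor of a monomial. So $L$ has a homogeneous generator, and $L^c$ is free of rank one as a right module. A Morita equivalence that preserves the free module of rank one is induced by an algebra isomorphism. ∎

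## 7. Flag varieties: proof of Theorem D

The diagonal torus $T_0\subset\mathrm{PGL}_n$ acts faithfully on $X$. Its character lattice is $Q=\{m\in\mathbb Z^n:\sum m_i=0\}$. The restriction of $q$ to $Q$ is determined by the values
$$q(e_i-e_l,\,e_j-e_l)=q_{ij}q_{jl}q_{li}.$$
So (1) says that a permutation carries $q'|_Q$ to $q|_Q$.

We have $\mathrm{Aut}^0(X)=\mathrm{PGL}_n$ [De]. Any isomorphism $\psi:X\to X'$ thus induces an isomorphism $\mathrm{PGL}_n\cong\mathrm{PGL}_{n'}$, so $n=n'$. If it preserves $T_0$, it acts on $Q$ by an automorphism of the root system, that is, by $\pm w$ for a permutation $w$. The sign has no effect on a bicharacter.

Suppose the categories are equivalent, and take $\psi$ from Theorem A. It conjugates $H\subset T_0$ onto $H'\subset T_0$. Both $\psi T_0\psi^{-1}$ and $T_0$ are maximal tori of the centralizer of $H'$, so they are conjugate in that centralizer. After composing $\psi$ with an element of the centralizer, we have an isomorphism of data that preserves $T_0$. This gives (1).

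Conversely, suppose $X\cong X'$ and (1) holds. By conjugacy of maximal tori, choose an isomorphism preserving $T_0$. Composing it with a suitable permutation matrix gives an isomorphism of data, and hence an equivalence.

Now consider $S_q$. Localizing at the generators $x_i$, as in Serre's theorem, gives $\mathrm{QGr}\,S_q\simeq\mathrm{Qcoh}(\mathbb P^{n-1}_q)$; compare [CLS, §§5.2, 6.2]. This category is locally noetherian, and $\mathrm{qgr}\,S_q$ is its subcategory of noetherian objects. An equivalence of the categories $\mathrm{qgr}$ therefore extends to $\mathrm{QGr}$, and implies (1).

If (1) holds, then after permuting variables we have $q'_{ij}=q_{ij}\lambda_i/\lambda_j$, where $\lambda_i=q'_{in}/q_{in}$. So $S_{q'}$ is a Zhang twist of $S_q$ by a diagonal automorphism, and the graded module categories are equivalent, as in [Vi]. An equivalence of graded module categories preserves noetherian objects and objects of finite length. It therefore induces equivalences of $\mathrm{qgr}$ and of $D^b(\mathrm{qgr})$.

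Finally, skew polynomial rings are noetherian and Artin–Schelter regular. By Mizuno's theorem quoted in §1, a derived equivalence implies an equivalence of the categories $\mathrm{qgr}$. ∎

## 8. Complement: birational classification

The division ring $D$ forgets the fan, but it still determines the parameter. The following statement covers all parameters at once, including those between the simple case [Ri] and the root of unity case [RY]. The leading-term method is classical [FSSS], and closely related arguments appear in [RY] and [LW].

**Proposition 8.1.** *Two quantum tori $k_q[M]$ and $k_{q'}[M']$ have isomorphic division rings of fractions if and only if $(M,q)\cong(M',q')$.*

*Proof.* Only one direction needs proof. Identify $D'=D$, so that $Z'=Z$. Let $\nu:D^\times\to M$ be the exponent of the leading term $\ell$ from Lemma 4.1. It is a surjective valuation, and $\nu(Z^\times)=M_0=\operatorname{rad}q$.

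Put $f(m)=\nu(y^m)$. Applying $\ell$ to commutators shows that the homomorphism $f:M'\to M$ preserves the bicharacters. It maps $M'_0$ into $M_0$, so it induces a map $\bar f:G'\to G$. This map is injective, since $q'$ is nondegenerate on $G'$.

A nonzero element of $B'$ is a sum of terms $z_iy^{m_i}$, with $z_i\in Z^\times$ and the $m_i$ distinct in $G'$. These terms have distinct valuations. Hence $M=\nu(D^\times)=M_0+f(M')$, and $\bar f$ is bijective. Since
$$\operatorname{rank}M_0=\operatorname{trdeg}Z=\operatorname{rank}M'_0,$$
the lattices $M$ and $M'$ have the same rank $n$.

If $f$ is injective, distinct monomials $y^m$ have distinct valuations. Then $M=\nu(D^\times)=f(M')$, and $f$ is the required isomorphism.

If $f$ is not injective, then $G$, being a quotient of $f(M')$, is generated by fewer than $n$ elements. In that case any two surjections $\mathbb Z^n\to G$ differ by an element of $\mathrm{GL}_n(\mathbb Z)$ [RY, Cor. 2.5]. So $\bar f$ lifts to an isomorphism $M'\to M$, which carries $q'$ to $q$. ∎
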